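# The optimal price of anarchy of autobidding auctions is 2 − 1/n

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine the best price of anarchy that a prior-free auction can guarantee for $n$ value-maximizing autobidders. It is exactly $2-1/n$ for every $n\ge2$. An optimal auction allocates in proportion to the $(n-1)$-th powers of the bids and charges the winner her bid. The guarantee extends to budgets, concave valuations, and mixed and correlated equilibria. With additive values, with or without budgets, a pure equilibrium always exists. The lower bound needs neither anonymity nor monotonicity. The same technique closes a gap of Caragiannis and Voudouris for budget-constrained utility maximizers.

## 1. Introduction

An autobidder bids in many auctions at once. It maximizes its total value, subject to paying no more than that value in total. The price of anarchy (PoA) is the worst ratio of optimal welfare to equilibrium welfare. The survey [2] asks for a mechanism with PoA below 2, and for the PoA as a function of the number $n$ of bidders.

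### Previous results

Second-price and first-price auctions have PoA 2 [1, 8, 5]. For two bidders, randomization gives about $1.89$ (Mehta [10]) and $1.8$ (Liaw, Mehta and Perlroth [8]). The strongest upper bounds we know of were announced in October 2026 by Cai et al. [3, §3.5]. They settle $n=2$ for anonymous monotone mechanisms and give the first bound below 2 for general $n$.

| Setting | Previous lower bound | Previous upper bound | This paper |
|---|---|---|---|
| Autobidders, $n=2$ | $3/2$, anonymous monotone auctions [3] | $3/2$ [3] | $3/2$, without these two assumptions |
| Autobidders, $n\ge3$ | $2-\frac4{n+4}$, even $n$, anonymous monotone auctions [8] | $2-\frac1{4n+1}$ [3] | exactly $2-\frac1n$ |
| Autobidders with budgets | as above | $2$ [9, 12] | exactly $2-\frac1n$ |
| Utility maximizers with budgets, one divisible resource | $2-\frac1n$ [4] | $2$, and $1.529$ for $n=2$ [4] | exactly $2-\frac1n$ |

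For three autobidders, for example, the guarantee improves from $25/13\approx1.92$ to the optimal $5/3$.

Thắng [12] reports a bound of $1+O(1)/(n-1)$ under an additional assumption. His payment rule contains a charge that depends only on the rivals' bids. We work in the usual setting, where a bidder can abstain at no cost.

### The idea

Our pricing resembles that of Wilkens, Cavallo, Niazadeh and Taggart [14], who showed that the truthful per-unit price for a value maximizer is the smallest bid that keeps the same allocation. They also showed that such prices let a seller price-discriminate along the allocation curve. When the curve is strictly increasing, this price is the bid itself. Two properties of pay-your-bid pricing drive our proof:

1. Bidding one's value exactly breaks even. This deviation is also used in [8, 5].
2. Moving down the curve reduces the payment faster than the allocation.

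We use the first move on some queries and the second on all the others, at rates that keep the bidder's constraint satisfied. With exponent $n-1$, the resulting bound reduces to the AM–GM inequality and is tight.

Auctions that allocate in proportion to a function of the bids are not new [11, 9], and Cai et al. [3] use the exponents $1$ and $2n$. Our contributions are the optimal exponent for every $n$, its exact analysis, the matching lower bound, equilibrium existence, and the mechanism of Section 6.

## 2. Model and results

Throughout,
$$n\ge2,\qquad r=n-1,\qquad \beta=r/n=1-1/n .$$

**Auctions.** There are $m$ queries, each sold separately by the same *auction format*. A format gives each bidder a set of messages. It maps each message profile to winning probabilities (*shares*) of total at most 1, and to finite nonnegative expected payments. Each bidder has a message, *abstain*, that always costs 0.

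**Bidders.** Bidder $i$ has a continuous, concave, nondecreasing willingness to pay $L_i:[0,1]^m\to\mathbb R_{\ge0}$. Let $X_i$ be her vector of expected shares and $P_i$ her total expected payment. She maximizes $L_i(X_i)$ subject to the *feasibility* constraint $P_i\le L_i(X_i)$. The standard cases are:

- *Additive:* $L_i(y)=v_i\cdot y$. This is the return-on-spend model, with targets normalized to 1.
- *Additive with a budget* $B_i\in(0,\infty]$: $L_i(y)=\min\{B_i,\,v_i\cdot y\}$.

Define the (liquid) welfare, the revenue and the optimum by
$$W=\sum_iL_i(X_i),\qquad \mathrm{Rev}=\sum_iP_i,\qquad \mathrm{OPT}=\max\Big\{\sum_iL_i(y_i):\ y\ge0,\ \sum_iy_{ij}\le1\ \ \forall j\Big\}.$$

**Equilibria.** Consider a distribution over message profiles. A *deviation* replaces one bidder's vector of messages by a possibly randomized function of that vector. The distribution is a *$\gamma$-equilibrium* if every bidder is feasible and no feasible deviation gives $L_i(X_i')>(1+\gamma)L_i(X_i)$.

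An *equilibrium* is a 0-equilibrium. This includes mixed Nash and correlated equilibria. In our auction it also includes pure Nash equilibria defined by pure deviations (Lemma 1).

A budgeted bidder is often assumed to maximize the uncapped value $v_i\cdot X_i$ under the same constraint. Every $\gamma$-equilibrium for that objective is one for ours, so our upper bound covers it. Our lower bounds and our exact existence result hold for both objectives.

**The auction $\mathcal A_n$.** On each query, each bidder abstains or bids some $b_i\ge0$. If some bid is positive, bidder $i$ wins with probability
$$x_i(b)=\frac{b_i^{\,r}}{\sum_kb_k^{\,r}},$$
where abstentions count as 0, and the winner pays her bid. Otherwise the query goes for free to a uniformly random non-abstaining bidder, if there is one.

**Theorem 1 (upper bound).** For $\gamma\in[0,1]$, every $\gamma$-equilibrium of $\mathcal A_n$ satisfies
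$$\mathrm{OPT}\le(1+7\sqrt\gamma)\,W+\beta\,\mathrm{Rev}\le\Big(2-\frac1n+7\sqrt\gamma\Big)W .$$

A PoA bound is vacuous for a format without equilibria, so the lower bound needs an existence hypothesis. Let $I_V$ be the instance with one query, no budgets, and value $V$ for every bidder.

**Theorem 2 (lower bound).** Fix $\gamma\ge0$. Take any format in which $I_V$ has a $\gamma$-equilibrium for arbitrarily large $V$. Then the supremum of $\mathrm{OPT}/W$ over instances and their $\gamma$-equilibria is at least $2-1/n$ in each of these cases:

- (a) additive bidders with budgets;
- (b) additive bidders without budgets, if $\gamma>0$;
- (c) additive bidders without budgets, if $\gamma=0$ and each bidder has a message that maximizes her share when all the others abstain.

The same holds if only pure profiles and pure deviations are considered throughout.

Case (b) is the sense in which the lower bound of [8] is stated.

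**Theorem 3 (existence).** For additive bidders, with or without budgets, $\mathcal A_n$ has a pure equilibrium. For general $L_i$, it has a pure $\gamma$-equilibrium for every $\gamma>0$.

So the PoA of $\mathcal A_n$ is exactly $2-1/n$, and this is optimal. The result for utility maximizers is Theorem 4 in Section 6.

## 3. The upper bound

### 3.1 Three facts about a single query

Fix the rivals' bids and let $S=\sum_{k\ne i}b_k^r$. If $S>0$, bidder $i$ obtains the share $y\in[0,1)$ by bidding $b(y)=(Sy/(1-y))^{1/r}$. Its cost $c(y)=y\,b(y)$ satisfies
$$c'(y)=b(y)\Big(1+\frac1{r(1-y)}\Big),\qquad c(\lambda y)\le\lambda^{1+1/r}c(y)\quad(0\le\lambda\le1).\tag{1}$$
In particular, $c$ is convex.

**Lemma 1.** Against deterministic rival bids, every randomized deviation is matched by a pure one with no smaller shares and no larger payment.

*Proof.* Treat each query separately. If $S>0$, buy the expected share and apply Jensen's inequality to $c$. If $S=0$, bid the expected payment. When that payment is positive, this bid wins surely. When it is zero, the randomized deviation used only zero bids and abstentions, and bidding zero is at least as good. ∎

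Let $R(b)=\sum_kb_kx_k(b)$ be the revenue from a query.

**Lemma 2 (key inequality).** For every profile $b$, bidder $i$ and number $v\ge0$,
$$v\le\frac{n\,v\,x_i(v,b_{-i})-v\,x_i(b)}{r}+\beta R(b).\tag{2}$$

*Proof.* Assume $v>0$, since $v=0$ is trivial. If no rival bid is positive, then $x_i(v,b_{-i})=1$, and the fraction alone is at least $v$.

Otherwise, rescale $v$ and $b$ so that $\sum_{k\ne i}b_k^r=r$, and write $a=b_i$. We use AM–GM in the form
$$p\,q^r\le\frac{p^n+r\,q^n}{n}\qquad(p,q\ge0).\tag{3}$$
Summing (3) over the $r$ rivals, with $p=1$ and $q=b_k$, gives $\sum_{k\ne i}b_k^n\ge r$. Hence
$$R(b)\ge\frac{a^n+r}{a^r+r}.$$
Since $x_i(v,b_{-i})=1-r/(v^r+r)$ and $x_i(b)=1-r/(a^r+r)$, we also have
$$\frac{n\,x_i(v,b_{-i})-x_i(b)}r=1-\frac n{v^r+r}+\frac1{a^r+r}.$$
Put $z=nv/(v^r+r)$. It therefore suffices to prove
$$z(a^r+r)\le v+\beta(a^n+r).$$
By AM–GM, $(v^r+r)/n\ge v^{r/n}$, so $z^n\le v$. Applying (3) to $z\,a^r$ and to $z\cdot1^r$ gives
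$$z\,a^r+rz\le\frac{z^n+ra^n}n+r\,\frac{z^n+r}n=z^n+\beta(a^n+r)\le v+\beta(a^n+r).\qquad∎$$

Taking $v=b_i$ in (2) gives
$$b_i\,(1-x_i(b))\le(1-1/n)\,R(b).\tag{4}$$

**Lemma 3 (shrinking).** Let the messages on a query have any joint distribution, and let $t\in(0,1)$. Bidder $i$ can replace her message by a function of it so that her expected payment is multiplied by $t^n$ and her expected share is multiplied by at least $t^r$.

*Proof.* Leave abstentions and zero bids unchanged. Condition on her bid being $a>0$, and for $z>0$ let
$$h(z)=\mathbb E[x_i(z,b_{-i})\mid b_i=a].$$
The function $zh(z)$ is continuous and strictly increasing, and it tends to 0 as $z\to0$. Replace $a$ by the unique $z$ with $zh(z)=t^n\,ah(a)$. By monotonicity, this $z$ is a measurable function of $a$.

The allocation rule satisfies $h(ta)\ge t^rh(a)$. Thus $ta\,h(ta)\ge t^nah(a)$, and so $z\le ta$. It follows that $h(z)=t^nah(a)/z\ge t^rh(a)$. ∎

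### 3.2 Reduction to affine valuations

Fix a $\gamma$-equilibrium and a bidder $i$. Write $L,X,P$ for $L_i,X_i,P_i$, and put $W_i=L(X)$.

**Lemma 4.** There is an affine function $\ell(y)=C+g\cdot y$, with $C\ge0$ and $g\ge0$, such that:

1. $\ell\ge L$ on $[0,1]^m$;
2. every deviation with $P'\le\ell(X')$ has $\ell(X')\le(1+\gamma)W_i$.

For an additive bidder without a budget, one can simply take $\ell=L$.

*Proof.* Let $\widehat W=(1+\gamma)W_i$. Consider two subsets of $\mathbb R^m\times\mathbb R$:
$$U_1=\{(y,z):y\in[0,1]^m,\ z<L(y)\},$$
$$U_2=\{(y,z):y\le X'\text{ and }z\ge\max(\widehat W,P')\text{ for some deviation }(X',P')\}.$$
Both are convex, because $L$ is concave and deviations can be mixed. They are disjoint, because a common point would give a deviation with $L(X')>\max(\widehat W,P')$. So a hyperplane separates them.

Bidding 1 everywhere gives a positive share of every query at finite cost. The projections of $U_1$ and $U_2$ to $\mathbb R^m$ therefore share an open set, so the hyperplane is not vertical. It is the graph of an affine function $\ell$ satisfying $\ell\ge L$ on $[0,1]^m$ and
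$$\ell(y)\le\max(\widehat W,P')\quad\text{for every deviation and every }y\le X'.\tag{5}$$
Letting a coordinate of $y$ tend to $-\infty$ shows that $g\ge0$. Also $C\ge L(0)\ge0$.

Suppose a deviation has $P'\le\ell(X')$ and $\ell(X')>\widehat W$. Compose it with Lemma 3 on every query. The result has $\ell(X'')\ge t^r\ell(X')$ and $P''\le t^n\ell(X')$. For $t$ close to 1 we get $\ell(X'')>\max(\widehat W,P'')$, contradicting (5). ∎

### 3.3 Proof of Theorem 1

Take $\ell$ from Lemma 4. Since $P\le W_i\le\ell(X)$, applying that lemma to the identity deviation gives
$$W_i\le\ell(X)\le(1+\gamma)W_i .$$
For each query $j$, define
$$w_j=g_jX_j,\qquad u_j=g_j\,\mathbb E\big[x_i(g_j,b_{-i,j})\big].$$
If the bidder bids $g_j$ on query $j$, then $u_j$ is both her payment there and that query's contribution to $\ell$. Let $J=\{j:nu_j>w_j\}$. We write $u(J)=\sum_{j\in J}u_j$, and similarly for $w$.

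**The deviation.** Fix $t\in(0,1)$.

- On $J$, keep the current messages with probability $t^n$, and otherwise bid $(g_j)_{j\in J}$.
- Outside $J$, apply Lemma 3.

The outcome satisfies
$$\ell(X')\ge C+t^nw(J)+(1-t^n)u(J)+t^rw(J^c),\qquad P'=t^nP+(1-t^n)u(J).$$
We have $P\le\ell(X)=C+w(J)+w(J^c)$ and $t^n\le t^r\le1$. Hence $P'\le\ell(X')$. Lemma 4 now gives $\ell(X')-\ell(X)\le\gamma W_i$, and therefore
$$(1-t^n)\big(u(J)-w(J)\big)\le(1-t^r)\,w(J^c)+\gamma W_i.\tag{6}$$

Write $t^n=1/(1+s)$ with $s>0$. From $1-t^r\le r(1-t)$ and $1-t^n\ge nt^r(1-t)$ we get
$$\frac{1-t^r}{1-t^n}\le\frac rn(1+s),\qquad\text{and also}\qquad\frac1{1-t^n}=1+\frac1s .$$
Divide (6) by $1-t^n$, multiply by $n/r\le2$, and add $C+w(J)$ to both sides. This yields
$$C+\sum_{j\in J}\frac{nu_j-w_j}r\le(1+s)\,\ell(X)+2\gamma\Big(1+\frac1s\Big)W_i .$$
If $\gamma=0$, let $s\to0$. Otherwise take $s=\sqrt\gamma\le1$, and use $(1+s)(1+s^2)+2s^2+2s\le1+7s$. In both cases,
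$$C+\sum_{j\in J}\frac{nu_j-w_j}r\le(1+7\sqrt\gamma)\,W_i.\tag{7}$$

**Comparison with the optimum.** Let $R_j$ be the expected revenue from query $j$. Taking expectations in Lemma 2 with $v=g_j$ gives
$$g_j\le\frac{nu_j-w_j}r+\beta R_j .$$
The fraction is positive exactly when $j\in J$. So by (7), every $y_i\in[0,1]^m$ satisfies
$$L_i(y_i)\le C+g\cdot y_i\le(1+7\sqrt\gamma)\,W_i+\beta\sum_jy_{ij}R_j .$$
Sum this over the bidders at an optimal allocation, using $\sum_iy_{ij}\le1$. This proves the first inequality of Theorem 1. The second follows because feasibility gives $\mathrm{Rev}\le W$. ∎

## 4. The lower bound

We adapt the two-instance argument of Caragiannis and Voudouris [4] to value maximizers. To remove budgets, we use uncontested queries, as in [8].

**Proof of Theorem 2.** Take a $\gamma$-equilibrium $\sigma$ of $I_V$, with shares $d_k$ and payments $p_k\le Vd_k$. Let $D=\sum_kd_k\le1$, and let $i$ be a bidder with the smallest share. Then $D-d_i\ge\beta D$, so
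$$V+V(D-d_i)\ge(1+\beta)\,VD.\tag{8}$$

**Case (a).** Leave bidder $i$ unchanged. Give each $k\ne i$ with $d_k>0$ a value $H\ge V$ and the budget $Vd_k$. Give the remaining bidders value 0.

The profile $\sigma$ is still feasible. Suppose a budgeted bidder $k$ could obtain a share $d'>(1+\gamma)d_k$ within her budget. She would pay at most $Vd_k\le Vd'$, so the same deviation would be feasible and profitable in $I_V$. Hence $\sigma$ is still a $\gamma$-equilibrium, and its welfare is $VD$.

Now give each $k\ne i$ the share $Vd_k/H$, and give the rest to $i$. As $H\to\infty$, the welfare of this allocation tends to $V+V(D-d_i)$. By (8), the claim follows.

**Cases (b) and (c).** Let $a_k$ be the supremum of $k$'s share when all the others abstain. If some $a_k=0$, consider a single query that only $k$ values. Universal abstention is then an equilibrium of welfare 0, and we are done.

Otherwise, choose for each $k$ a message that, when the others abstain, gives her a share $\alpha_k>0$ with $a_k\le(1+\gamma/2)\alpha_k$. Such a message exists in both cases. Let $q_k$ be its cost. These choices do not depend on $V$.

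Build an instance with one *common* query and one *private* query for each $k\ne i$:

- Bidder $i$ values the common query at $V$, and every other bidder values it at $\gamma/2$.
- Only $k$ values her private query, at $h_k=(Vd_k+q_k+1)/\alpha_k$.

Play $\sigma$ on the common query. On each private query, the owner sends her chosen message and the others abstain.

This is a $\gamma$-equilibrium. Bidder $i$ is feasible, and a profitable deviation for her would give one in $I_V$. Each bidder $k\ne i$ receives value at least $h_k\alpha_k=Vd_k+q_k+1$, which covers her payment. Since $h_k\alpha_k\ge1$, no deviation gives her more than
$$h_ka_k+\gamma/2\le(1+\gamma)\,h_k\alpha_k .$$

The welfare is at most $VD+K$, where $K=\sum_k(q_k+1+\gamma/2)$ does not depend on $V$. The optimum is at least $V+\sum_{k\ne i}h_k\ge V+V(D-d_i)$. By (8),
$$(1+\beta)W\le\mathrm{OPT}+2K .$$
Since $\mathrm{OPT}\ge V$, letting $V\to\infty$ finishes the proof. Both constructions preserve purity of the profile and of the deviations. ∎

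## 5. Existence of equilibria

We prove Theorem 3. By Lemma 1, it suffices to consider pure deviations.

### 5.1 Additive bidders

Let $A_j=\{i:v_{ij}>0\}$. Bidders outside $A_j$ abstain on query $j$. If $|A_j|=1$, its one member bids 0 and wins for free. Call $j$ *contested* if $|A_j|\ge2$, and let $N$ be the set of bidders who value some contested query. Bidders outside $N$ get everything they value for free, so they are best-responding.

The function
$$\varphi(x)=x^{1/r}\Big(1+\frac1{r(1-x)}\Big)$$
is an increasing homeomorphism from $[0,1)$ to $[0,\infty)$. Given multipliers $\mu\in(0,\infty)^N$ and a contested query $j$, there is a unique $T_j>0$ with
$$\sum_{i\in A_j}\varphi^{-1}(\mu_iv_{ij}/T_j)=1 .$$
Indeed, the left side decreases strictly from $|A_j|$ to 0 as $T_j$ grows. The solution is continuous in $\mu$. Put
$$x_{ij}=\varphi^{-1}(\mu_iv_{ij}/T_j),\qquad b_{ij}=T_j\,x_{ij}^{1/r}.$$

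These bids produce the shares $x_{ij}$. By (1), bidder $i$'s marginal cost on query $j$ is $T_j\varphi(x_{ij})=\mu_iv_{ij}$. Write $V_i=v_i\cdot X_i$. Since costs are convex,
$$\text{bidder $i$'s bids maximize }\mu_iV_i-P_i\text{ against the other bids.}\tag{9}$$
Also $b_{ij}<\mu_iv_{ij}$ on her contested queries, so $P_i<\mu_iV_i$.

Let $F_i(\mu)=\min\{B_i,V_i\}-P_i$. We check its sign on two opposite faces of a box $[\varepsilon,M]^N$.

*The face $\mu_i=\varepsilon$.* Fix $\varepsilon\in(0,1]$ with $\varepsilon\sum_jv_{ij}\le B_i$ for all $i$. Then $P_i<\varepsilon V_i\le\min\{B_i,V_i\}$, so $F_i>0$.

*The face $\mu_i=M$.* Let $v_-$ and $v_+$ be the smallest and largest positive values. Take a contested query $j$ with $i\in A_j$. Some bidder has a share of at least $1/n$ there, and $i$ has the largest multiplier. Hence
$$x_{ij}\ge\xi:=\varphi^{-1}\big(\varphi(1/n)\,v_-/v_+\big)>0 .$$
For any fixed $T$, all large $M$ satisfy $\varphi^{-1}(Mv_-/T)+\varphi^{-1}(\varepsilon v_-/T)>1$, which forces $T_j>T$. So $P_i\ge T_j\,\xi^{1+1/r}$ tends to infinity with $M$, uniformly on this face. Thus $F_i<0$ there for large $M$.

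The Poincaré–Miranda theorem says that a continuous map on a box has a zero if each coordinate has opposite signs on the corresponding pair of faces. So for some $\mu$ we have $P_i=\min\{B_i,V_i\}$ for all $i\in N$.

Consider a deviation with $V_i'>V_i$. By (9), it has $P_i'\ge P_i+\mu_i(V_i'-V_i)$. If $P_i=B_i$, the deviation exceeds the budget. Otherwise $V_i=P_i<\mu_iV_i$, so $\mu_i>1$ and $P_i'>V_i'$. In both cases it is infeasible. ∎

### 5.2 Concave bidders

We use a fixed-point argument in the style of Debreu [6]. Bidders with $L_i(\mathbf 1)=0$ abstain. If at most one bidder remains, she bids 0 everywhere and we are done.

Otherwise, fix $H>n\max_iL_i(\mathbf 1)$, and restrict the remaining bidders to bids in $[\delta,H]$ for a small $\delta>0$. Given her rivals' bids, a bidder chooses a share vector $y$ from a box, at a convex total cost $c(y)$. Raising all bids below $\delta$ to $\delta$ adds at most $m\delta$ to her cost.

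Uniformly over rival bids in $(0,H]$, we have $c(\xi\mathbf 1)=O(\xi^{1+1/r})$, whereas $L_i(\xi\mathbf 1)\ge\xi L_i(\mathbf 1)$. Fix $\xi\in(0,1/n)$ so that $c(\xi\mathbf 1)<\xi L_i(\mathbf 1)/2$ always holds. For small $\delta$, every bidder then always has a strictly feasible strategy worth at least $\xi L_i(\mathbf 1)$.

Her feasible share vectors thus form a nonempty compact convex set that varies continuously with the rivals' bids. By Berge's theorem, her best-reply share vectors form a nonempty, convex-valued, upper hemicontinuous correspondence.

Apply Kakutani's theorem to pairs $(y,b)$ of share and bid profiles. The new $y_i$ is any best reply to $b_{-i}$. The new $b_{ij}$ is the bid in $[\delta,H]$ whose share against $b_{-i,j}$ is closest to $y_{ij}$. A fixed point is an equilibrium of the restricted game, with values $W_i\ge\xi L_i(\mathbf 1)$.

No bid equals $H$, since such a bid would cost at least $H/n>L_i(\mathbf 1)$. By convexity, removing the upper limit on bids therefore creates no profitable deviation.

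Finally, suppose an unrestricted feasible deviation $y$ has $L_i(y)>(1+\gamma)W_i$. Put $\lambda=1/(1+\gamma)$. Then $L_i(\lambda y)\ge\lambda L_i(y)>W_i$, and (1) gives
$$L_i(\lambda y)-c(\lambda y)\ge(\lambda-\lambda^{1+1/r})\,L_i(y)\ge(\lambda-\lambda^{1+1/r})\,\xi L_i(\mathbf 1)\ge m\delta,$$
provided $\delta$ was chosen small enough. Raising the bids for $\lambda y$ to at least $\delta$ then gives a feasible profitable deviation that respects the lower limit. This is a contradiction. ∎

## 6. Budget-constrained utility maximizers

Caragiannis and Voudouris [4] study one divisible resource and $n$ players. Player $i$ has a concave, nondecreasing, differentiable valuation $V_i:[0,1]\to\mathbb R_{\ge0}$ and a private budget $B_i\in[0,\infty]$. She sends a signal $s_i\ge0$ and maximizes $V_i(x_i)-p_i$ subject to $p_i\le B_i$. Liquid welfare is $\sum_i\min\{V_i(x_i),B_i\}$, and the solution concept is pure Nash equilibrium.

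Their mechanisms are anonymous, give nothing and charge nothing for a zero signal, and have shares and payments that are increasing and differentiable in the player's own signal. The one exception is that a sole positive signal receives the whole resource. They prove that every such mechanism has liquid PoA at least $2-1/n$ [4, Theorem 3.1]. Their upper bounds are 2 in general and $1.529$ for two players.

We match their lower bound by making the equilibrium *prices* play the role of the bids in $\mathcal A_n$. As in classical Nash implementation [7, 13], each player's price is set by the others.

**The mechanism.** Let $A$ be the set of *active* players, those with positive signals, and let $d=|A|$. An active player receives $x_i=s_i/\sum_ks_k$. If $d\ge2$, she pays $\pi_ix_i$, where
$$\pi_i=\frac1d\Big(\prod_{k\in A\setminus\{i\}}s_k\Big)^{-1/(d-1)} .$$
If $d=1$, the active player pays her signal. Inactive players receive and pay nothing. This mechanism meets all the requirements above.

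**Theorem 4.** This mechanism has liquid PoA exactly $2-1/n$. It has a pure equilibrium whenever all budgets are positive and all valuations are strictly increasing.

*Proof.* **Upper bound.** Consider an equilibrium. We cannot have $d=1$, because the active player would halve her signal. If $d=0$, no player gains from a tiny positive signal. Every player then has $B_i=0$ or a constant valuation, and the outcome is optimal.

So let $d\ge2$. Let $G$ be the geometric mean of the active signals, and let $R=\sum_{i\in A}\pi_ix_i$ be the revenue. By changing her signal, every player can buy any share in $[0,1)$ at a fixed unit price:
$$\pi_i=\frac1d\Big(\frac{s_i}{G^d}\Big)^{1/(d-1)}\quad(i\in A),\qquad\qquad \pi_i=\frac1{(d+1)G}\quad(i\notin A).$$
We claim that every player satisfies
$$\pi_i(1-x_i)\le\beta R.\tag{10}$$

On $A$, the shares are proportional to $\pi_i^{d-1}$. So (4), applied to $\mathcal A_d$ with bids $\pi$, gives $\pi_i(1-x_i)\le(1-1/d)R\le\beta R$.

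Now let $i\notin A$, so that $d\le n-1$. Active players with higher prices have larger shares. Hence $R$ is at least the arithmetic mean of the active prices, and so at least their geometric mean $1/(dG)$. Thus $\pi_i\le\frac d{d+1}R\le\beta R$. This proves (10).

Let $W_i=\min\{V_i(x_i),B_i\}$. Since a player can drop out, $p_i\le W_i$. We show that
$$\min\{V_i(y),B_i\}\le W_i+y\,\beta R\qquad\text{for all }y\in[0,1].\tag{11}$$
This is immediate if $V_i(x_i)\ge B_i$ or $y\le x_i$. Otherwise $p_i<B_i$, so small increases of her share are affordable and must be unprofitable. Concavity then gives
$$V_i(y)\le V_i(x_i)+\pi_i(y-x_i)\le W_i+y\,\pi_i(1-x_i),$$
and (11) follows from (10). Summing (11) at an optimal allocation gives
$$\mathrm{OPT}\le\sum_iW_i+\beta R\le\Big(2-\frac1n\Big)\sum_iW_i .$$

**Existence.** Under the stated hypotheses, the function
$$\psi_i(x)=x^{-1/r}\min\{V_i'(x),\,B_i/x\}$$
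is continuous and strictly decreasing on $(0,1]$, positive on $(0,1)$, and unbounded near 0. For $T>0$, let $x_i(T)$ solve $\psi_i(x)=T$, or equal 1 if $T\le\psi_i(1)$. Each $x_i(T)$ is positive and continuous, tends to 1 as $T\to0$, and tends to 0 as $T\to\infty$.

Choose $T$ with $\sum_ix_i(T)=1$. Then every $x_i=x_i(T)$ lies in $(0,1)$. The signals $s_i=\theta x_i$ produce these shares, at prices $\pi_i=(\kappa/\theta)\,x_i^{1/r}$, where $\kappa>0$ depends on neither $i$ nor $\theta$. Taking $\theta=\kappa/T$ gives
$$\pi_i=\min\{V_i'(x_i),\,B_i/x_i\}.$$
So each player either equates marginal value and price, or spends her whole budget while her marginal value is at least the price. In both cases she is best-responding.

The matching lower bound is [4, Theorem 3.1]. ∎

## 7. An extension and two limitations

**Position auctions.** Suppose each query has several slots with decreasing click rates, and a bidder may occupy at most one. Take one bid per slot, and use $\mathcal A_n$ on each slot to compute shares and payments. Then trim each bidder's shares, worst slots first, until they total at most 1, leaving the payments unchanged.

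The trimmed matrix is doubly substochastic, so it is a lottery over assignments. A bidder's value for a share vector $y$ is
$$\max\Big\{\sum_sv_sz_s:\ 0\le z\le y,\ \sum_sz_s\le1\Big\},$$
which is continuous, concave and nondecreasing. Theorem 1 therefore bounds the PoA of pure equilibria by $2-1/n$ here too. Theorem 3 supplies pure $\gamma$-equilibria for every $\gamma>0$.

**Limitations.** Our deviation depends on the bidder's own bids and changes several queries at once. So Theorem 1 makes no claim about coarse correlated equilibria, or about bids that are merely undominated query by query. The weaker bound $2-1/(4n+1)$ of [3] does cover the latter. Also, we use different mechanisms for value maximizers and utility maximizers. We do not know whether a single mechanism with guaranteed equilibria attains $2-1/n$ for mixed populations.

## References

1. G. Aggarwal, A. Badanidiyuru, A. Mehta. Autobidding with constraints. WINE 2019.
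2. G. Aggarwal et al. Auto-bidding and auctions in online advertising: a survey. arXiv:2408.07685.
3. Y. Cai, V. Gupta, Y. Jiang, C. Liaw, A. Mehta, G. Velegkas, D. Wang. Cogentic: multi-agent orchestration for automated proof discovery. arXiv:2609.40324.
4. I. Caragiannis, A. A. Voudouris. The efficiency of resource allocation mechanisms for budget-constrained users. EC 2018; arXiv:1707.03551.
5. Y. Deng, J. Mao, V. Mirrokni, H. Zhang, S. Zuo. Efficiency of the first-price auction in the autobidding world. NeurIPS 2024.
6. G. Debreu. A social equilibrium existence theorem. PNAS, 1952.
7. L. Hurwicz. Outcome functions yielding Walrasian and Lindahl allocations at Nash equilibrium points. Review of Economic Studies, 1979.
8. C. Liaw, A. Mehta, A. Perlroth. Efficiency of non-truthful auctions under auto-bidding. arXiv:2207.03630.
9. C. Liaw, A. Mehta, W. Zhu. Efficiency of non-truthful auctions in auto-bidding with budget constraints. WWW 2024.
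10. A. Mehta. Auction design in an auto-bidding setting: randomization improves efficiency beyond VCG. WWW 2022.
11. V. Mirrokni, S. Muthukrishnan, U. Nadav. Quasi-proportional mechanisms: prior-free revenue maximization. LATIN 2010.
12. Nguyễn Kim Thắng. Efficiency of proportional mechanisms in online auto-bidding advertising. arXiv:2604.12799.
13. M. Walker. A simple incentive compatible scheme for attaining Lindahl allocations. Econometrica, 1981.
14. C. A. Wilkens, R. Cavallo, R. Niazadeh, S. Taggart. Mechanism design for value maximizers. arXiv:1607.04362.
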